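# An Equilibrium Theory of Liquidity Provisioning for Prediction Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liquidity providers (LPs) in a prediction market compete by posting cost functions, earning from uninformed orders and losing to informed ones. For one risky security, the outcome of this competition has been known since Glosten (1994). We determine it for any number of securities. A competitive equilibrium exists, is unique, and solves a convex program: its price map is the optimal transport from uninformed orders to an explicit dilation of informed beliefs. In every dimension, uninformed traders pay at most twice what they would pay under the best self-financing tariff, and this factor is tight. Order books and two-security pools can be worse by a factor of order $\sqrt n$ on $n$ outcomes. The same construction characterizes symmetric Nash equilibria among finitely many LPs. One part of Glosten's theory fails: with three or more outcomes, there may be no self-financing market that deters all entry.

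## 1 Introduction

Hanson (2003) showed how to run a prediction market on many outcomes when a sponsor is willing to absorb the losses. Bhaskara, Frongillo, Lindgren and Papireddygari (2023) opened this role to third parties. In their protocol, any number of LPs submit arbitrary cost functions, and each trade is split among them at the best available prices.

That protocol specifies what LPs may submit, but leaves open what they will submit. Can LPs who face informed traders finance a market by themselves? What spread will they charge? Does the freedom to choose a multidimensional cost function make trading cheaper? For one risky security, Glosten (1994) identified the competitive outcome. Each unit is priced at the expected value of the security given that the order is large enough to reach that unit.

With three or more outcomes, orders are vectors and "large enough" has no evident meaning. Each LP also faces a multidimensional screening problem. In such problems convexity constraints typically bind, and explicit solutions are rare even for a monopolist (Rochet and Choné, 1998). To our knowledge, the competitive outcome has not been characterized beyond one dimension.

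### 1.1 Contributions

We work in the classical model with two kinds of traders. Informed traders have beliefs distributed according to $\mu$, and uninformed traders have orders distributed according to $\nu$. We assume no symmetry, independence, or parametric form.

Our main result is that the competitive equilibrium exists and is unique (§ 3). With prices measured from the prior, the aggregate generating function $G$ minimizes the convex functional

$$\int G^*(q)\,d\nu(q)+\int\!\!\int_0^1 G(tv)\,\frac{dt}{t^2}\,d\mu(v).$$

The bid-ask spread becomes a convex body, and Glosten's formula holds separately along each ray from the prior.

We then study efficiency (§ 4). The equilibrium is within a tight factor of two of every self-financing tariff, including tariffs with arbitrary fees. No dimension-free guarantee is possible for markets assembled from order books or pairwise pools.

Finally, we consider LPs large enough to move prices (§ 5). Every symmetric Nash equilibrium solves the same program with one exponent changed, and we give a sufficient condition for the solution to be a Nash equilibrium. We also show that immunity to entrants of every size can be impossible with three or more outcomes.

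### 1.2 Related work

We use the protocol of Bhaskara et al. (2023), which builds on the cost function framework of Abernethy, Chen and Vaughan (2013). Our traders follow Copeland and Galai (1983) and Glosten and Milgrom (1985).

Closest to our work is the one-security theory of competing price schedules. Glosten (1994) and Attar, Mariotti and Salanié (2021) characterize the entry-proof schedule. Biais, Martimort and Rochet (2000) and Back and Baruch (2013) study finitely many LPs. For two outcomes, our formulas reduce to theirs. These papers also allow price-sensitive, risk-averse traders, which we do not. Recent extensions, such as Çetin, Lin and Livieri (2026), retain a single asset. Zang, Andrade and Nakajima (2026) study an LP choosing one liquidity parameter alongside an order book.

Milionis, Moallemi and Roughgarden (2024) solve the problem of a monopolist LP with one asset. Curry, Fan and Parkes (2024) treat a monopolist with several assets. They derive a transport dual with stochastic-order constraints, following Daskalakis, Deckelbaum and Tzamos (2017). We find that no such constraints remain under competition.

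Optimal transport also appears in multi-asset insider trading models (Back, Cocquemas, Ekren and Lioui, 2020; Kramkov and Sîrbu, 2023). There, market makers clear the net order at its conditional expected value and do not compete in schedules. The transport problem that we arrive at is a partial one, in the sense of Caffarelli and McCann (2010).

## 2 Background

### 2.1 Notation and convex analysis

We write $B_R$ for the closed Euclidean ball of radius $R$ and $|E|$ for Lebesgue measure. For a convex body $K$ with $0$ in its interior, $h_K$ is its support function and $\|\cdot\|_K$ its gauge.

For a continuous function $G$ on a convex body $P$, let $G^*(q)=\max_{p\in P}\,(q\cdot p-G(p))$. Subdifferentials of functions on $P$ are taken relative to $P$. If $G$ is convex and $C=G^*$, then

$$p\in\partial C(q)\iff q\in\partial G(p)\iff C(q)+G(p)=q\cdot p.$$

The subdifferential of a sum of such functions is the sum of their subdifferentials. For almost every $q$, the function $C$ is differentiable at $q$, and $p(q):=\nabla C(q)$ is the unique maximizer defining $C(q)$ (Rockafellar, 1970, §§ 23, 25). At such $q$, maximizers for uniformly vanishing perturbations of $G$ converge to $p(q)$, by compactness.

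### 2.2 Cost functions and liquidity provisioning

There are $n$ outcomes, one security for each, and a prior $\pi$ with full support. Let $d=n-1$. We record a price vector by the deviation $p\in\mathbb R^d$ of its first $d$ coordinates from $\pi$. Prices then range over a simplex $P$ with $0$ in its interior and vertices $v_1,\dots,v_n$.

We record a bundle $\mathbf r\in\mathbb R^n$ by $q=(r_y-r_n)_{y\le d}$, so that its value at price $p$ is $\pi\cdot\mathbf r+q\cdot p$. All payments below are net of the prior value $\pi\cdot\mathbf r$.

**Definition 1 (Generating function).** Let $\mathcal G$ be the set of continuous convex functions $G:P\to[0,\infty)$ with $G(0)=0$. The cost function of $G$ is $C=G^*$. Let $\mathcal S$ be the set of smooth convex functions $H:\mathbb R^d\to[0,\infty)$ with $H(0)=0$.

Any generating function takes this form after subtracting a supporting plane at the prior. We allow kinks and flat pieces, so limit orders and spreads are included.

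When LPs submit $G_1,\dots,G_k$, the market runs on $G=\sum_iG_i$. An order $q$ moves the price to $p\in\partial C(q)$ and is split as $q=\sum_iq^i$ with $q^i\in\partial G_i(p)$. LP $i$ receives $p\cdot q^i-G_i(p)$, and these payments sum to $C(q)$.

### 2.3 Traders

One trader arrives, and LPs hold their resulting positions until the outcome is known. We absorb arrival probabilities into two finite measures.

- An *informed* trader has a correct posterior $v\in P$, drawn from $\mu$, and maximizes $q\cdot v-C(q)$. She gains $G(v)$, of which LP $i$ pays $G_i(v)$. Her closing price is $v$. Posteriors average to the prior, so $\int v\,d\mu=0$. We assume that $\mu$ is not concentrated on a hyperplane through $0$. It may have atoms.
- An *uninformed* trader executes an order $q$, drawn from $\nu$, independently of the outcome. We assume that $\nu$ is nonzero, is supported in some ball $B_R$, and has a density that is bounded outside each neighborhood of $0$.

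The total profit of the LPs is

$$\Pi(G)=\int C\,d\nu-\int G\,d\mu .$$

We write $\rho$ for the image of $\nu$ under $q\mapsto p(q)$, the distribution of uninformed closing prices. Inside integrals against $\nu$, $p$ means $p(q)$.

*Remark.* The model covers a cost of capital. An LP must deposit $G_i(v_y)$ units of security $y$ to cover its worst-case loss. Charging interest $\kappa$ on this deposit is the same as adding $\kappa\sum_y\pi_y\delta_{v_y}$ to $\mu$.

## 3 Competitive equilibrium of liquidity providers

We define equilibrium in § 3.1 and characterize it in § 3.2. We then describe the resulting prices in § 3.3 and solve an example in § 3.4.

### 3.1 Liquidity provisioning with free entry

For $\theta\in(0,1]$, define

$$D_\theta f(p)=\theta\,\tfrac{d}{dt}f(tp)\big|_{t=1}-f(p),\qquad D=D_1 .$$

For differentiable $f$, this is $\theta\,p\cdot\nabla f(p)-f(p)$.

Suppose an entrant adds $sH$ to the market $G$, where $H\in\mathcal S$ and $s>0$. An order $q$ now closes at some price $p_s$, and the entrant fills $s\nabla H(p_s)$. (If $p_s\in\partial P$, other splits may be optimal and pay the entrant weakly more. We use this one.) The entrant's profit is

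$$s\Big(\int DH(p_s)\,d\nu-\int H\,d\mu\Big).\tag{1}$$

As $s\to0$, $p_s\to p(q)$ for almost every $q$. A market is competitive if no small entrant has a positive rate of profit and the incumbents do not lose money. We include the parameter $\theta$ for use in § 5.

**Definition 2 (Equilibrium).** A function $G\in\mathcal G$ is a *$\theta$-equilibrium* if

$$\int D_\theta H\,d\rho\le\int H\,d\mu\quad\text{for all }H\in\mathcal S,\tag{E1}$$

$$\Pi_\theta(G):=\int\big(\theta\,p\cdot q-G(p)\big)\,d\nu-\int G\,d\mu\ \ge\ 0.\tag{E2}$$

A *competitive equilibrium* is a $1$-equilibrium. Note that $\Pi_1=\Pi$.

### 3.2 Equilibrium as optimal transport

**Definition 3 (Dilated beliefs).** Let $\alpha=1/\theta$. The measure $\mu_\theta$ on $P\setminus\{0\}$ is given by

$$\int\psi\,d\mu_\theta=\int_{v\ne0}\int_0^1\psi(tv)\,\alpha t^{-\alpha-1}\,dt\,d\mu(v).$$

Thus each belief is spread over the segment joining it to the prior. Let $S=\{tv: v\in\operatorname{supp}\mu,\ t\in[0,1]\}$ be the union of these segments.

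**Theorem 1.** *Let $\theta\in(0,1]$. For $G\in\mathcal G$ with $K=\{G=0\}$, the following are equivalent.*

*(a) $G$ is a $\theta$-equilibrium.*

*(b) $0\in\operatorname{int}K$, and $\nabla C$ pushes $\nu$ forward to the restriction of $\mu_\theta$ to $P\setminus K$.*

*(c) $G$ minimizes $J_\theta(G)=\int G^*\,d\nu+\int G\,d\mu_\theta$ over $\mathcal G$.*

*Such a $G$ exists and has $\Pi_\theta(G)=0$. Any two agree on $S$, and their cost functions agree on $\operatorname{supp}\nu$.*

By (b), every trade closes in $S$, so the equilibrium is unique wherever it is used. Since $\nabla C$ is the gradient of a convex function, it is the quadratic-cost optimal transport map (Brenier, 1991) between the two measures in (b).

*Proof sketch.* The measure $\mu_\theta$ inverts $D_\theta$, in the sense that $\int D_\theta f\,d\mu_\theta=\int f\,d\mu$ when $f$ vanishes near $0$. If LPs could submit arbitrary functions, equilibrium would therefore force $\rho=\mu_\theta$ outside $K$. This is the optimality condition for $J_\theta$, and it implies (E1) and (E2).

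The difficulty is the converse, since (E1) concerns only convex functions. Given a smooth $f$, we test (E1) with the convex envelope of $G+\varepsilon f$, slightly rescaled. Convexification affects a set of orders of measure $O(\varepsilon)$, which could contribute at first order. We show that it matters only for orders at which $C$ bends sharply on both sides, and that these have measure $o(\varepsilon)$. The full proof is in Appendix A. ∎

### 3.3 Spreads and tail expectations

**Corollary 1.** *Let $G$ be a competitive equilibrium and $K=\{G=0\}$.*

1. *Small orders pay the proportional charge $C'(0;q)=h_K(q)$. An informed trader profits exactly when $v\notin K$. The body $K$ satisfies*
$$\int(\|v\|_K-1)_+\,d\mu(v)=\nu(\mathbb R^d).$$
2. *However $G$ is divided among LPs, each of them breaks even.*
3. *Condition on the ray from the prior that contains the closing price. For almost every ray and every $p\notin K$ on it, the expected posterior given that the trade closes at or beyond $p$ equals $p$, whenever this event has positive probability.*

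*Proof.* We have $\partial C(0)=K$, and the displayed identity equates the total masses in (b). If $G=\sum_iG_i$, each $G_i$ vanishes on $K$, so $\int DG_i\,d\rho=\int G_i\,d\mu$ by Lemma 1 in Appendix A.

For the last claim, dilation preserves rays. A unit of informed mass at $sp$, with $s\ge1$, is accompanied by uninformed mass $\int_{1/s}^1t^{-2}dt=s-1$ beyond $p$. The former has posterior $sp$ and the latter has posterior $0$. Their average is $p$. ∎

The third statement is Glosten's formula, with the transport map deciding which orders belong to the same tail. The first shows that competition produces its own fee, a possibly asymmetric norm of the trade.

### 3.4 Example of a market with insiders

Let $\pi$ be uniform and let informed traders know the outcome, so that $\mu=\frac mn\sum_y\delta_{v_y}$. Let $\nu$ be invariant under permuting outcomes. Put

$$Z=h_P(q)=\max_yr_y-\tfrac1n\sum_yr_y,\qquad\tau(z)=\nu(Z>z).$$

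Then the equilibrium cost function is

$$C(q)=\int_0^{Z}\frac{m}{m+\tau(z)}\,dz .$$

Indeed, $C$ is convex and $\nabla C(q)=t\,v_y$, where $y$ maximizes $r_y$ and $t=m/(m+\tau(Z))$. Since $\tau(Z)$ is uniformly distributed, each ray carries mass $\frac mn(1/t-1)$ beyond $tv_y$. This is condition (b), with $K=\frac{m}{m+\tau(0)}P$.

## 4 Efficiency of competition

A *tariff* is any Borel function $T:\mathbb R^d\to[0,\infty]$ with $T(0)=0$. It need not be convex, so it can include arbitrary fees. An informed trader gains $T^*(v)=\sup_q(q\cdot v-T(q))$. The *cost* of $T$ is $\int T\,d\nu$, the amount that uninformed traders pay. We call $T$ *self-financing* if $\int T^*d\mu\le\int T\,d\nu$.

### 4.1 A tight factor of two

**Theorem 2.** *The competitive equilibrium satisfies, for every tariff $T$,*

$$\int C\,d\nu\le\int T\,d\nu+\int T^*\,d\mu .$$

*In particular, it costs at most twice as much as any self-financing tariff. The constant $2$ cannot be improved.*

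*Proof.* By (b), there is a measure on triples $(v,t,q)$ under which $q$ has law $\nu$, $p(q)=tv$, and $(v,t)$ has law $t^{-2}\,dt\,d\mu(v)$ on $\{tv\notin K\}$. Almost surely, $q\cdot v=\frac d{dt}G(tv)$. Since $T\ge0$ and $t\le1$,

$$T(q)\ge t^2T(q)\ge t^2\Big(\tfrac d{dt}G(tv)-T^*(v)\Big).$$

The factor $t^2$ cancels the density. Integrating, and using $G=0$ on $K$ and $T^*\ge0$, gives $\int T\,d\nu\ge\int G\,d\mu-\int T^*d\mu$. Finally, $\int G\,d\mu=\int C\,d\nu$.

For tightness, take $n=2$ and rescale so that $P=[-1,1]$. Let $\mu=\delta_{-1}+\delta_1$, and let $\nu$ be symmetric with tail $\sigma(z)=\nu((z,\infty))$, where $\int_1^\infty\sigma=1$. The tariff $(|q|-1)_+$ is self-financing and costs $2$. By § 3.4, the equilibrium costs $2\int_0^\infty\sigma/(1+\sigma)$.

Let $\sigma$ be Lipschitz and close in $L^1$ to the function equal to $M$ on $[0,1)$, to $1/M$ on $[1,1+M)$, and to $0$ afterwards. The ratio of costs approaches $2M/(M+1)$. Now let $M\to\infty$. ∎

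### 4.2 Order books and pairwise pools do not suffice

Call $G\in\mathcal G$ a *book market* if it is a uniform limit of finite sums $\sum_jg_j(a_j\cdot p)$, where each $g_j\ge0$ is convex with $g_j(0)=0$. Each term is an order book for one bundle $a_j$, and the bundles are arbitrary.

Networks of two-security pools are book markets. In uncentered prices, such a pool has generating function $(x_i+x_j)\,g\big(x_i/(x_i+x_j)\big)$. Up to linear terms, this is a limit of positive combinations of the hinges $(x_i-t(x_i+x_j))_+$.

**Theorem 3.** *For every $n$ there are $\mu,\nu$ such that every self-financing book market costs at least $\sqrt{n-1}/8$ times as much as the competitive equilibrium.*

*Proof.* Let $\mu$ be the uniform probability measure on $\{-\eta,\eta\}^d$, with $\eta$ small enough that this set lies in $P$. Let $e$ be a uniformly random signed coordinate vector, and let $\xi$ be independent and uniform in the $\ell_1$ unit ball. Let $\nu$ be $\sqrt d$ times the law of $(e+\xi)/2$.

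The conjugate of $\|p\|_\infty$ vanishes on $\operatorname{supp}\nu$. By Theorem 2, the equilibrium costs at most $\int\|v\|_\infty\,d\mu=\eta$.

Now consider one term $g(a\cdot p)$ with $a\neq0$, and let $\bar g$ be the even part of $g$. Convexity gives $\bar g(\eta|a_i|/2)\le\frac{|a_i|}{|a|}\,\bar g(\eta|a|/2)$. Khintchine's inequality gives $\int|a\cdot v|\,d\mu\ge\eta|a|/2$. By Cauchy–Schwarz and Jensen's inequality,

$$\mathbb E\,g(a\cdot\eta e/2)\le\frac{\bar g(\eta|a|/2)}{\sqrt d}\le\frac1{\sqrt d}\int g(a\cdot v)\,d\mu .$$

Thus every book market satisfies $\sqrt d\ \mathbb E\,G(\eta e/2)\le\int G\,d\mu$. Integrating $C(q)\ge q\cdot\eta e/2-G(\eta e/2)$ yields

$$\int C\,d\nu\ge\sqrt d\,\eta/4-\int G\,d\mu.$$

If the market is self-financing, then $\int C\,d\nu\ge\sqrt d\,\eta/8$. ∎

Bhaskara et al. argue that multidimensional liquidity is needed for expressiveness. Theorem 3 shows that restricting it can also raise trading costs by an unbounded factor.

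## 5 Large liquidity providers

### 5.1 Nash equilibria

Suppose $k\ge2$ LPs each submit $G/k$ and share every order equally. This is a *symmetric Nash equilibrium* if no LP can earn more than $\Pi(G)/k$ by submitting another element of $\mathcal G$, under any optimal split of the orders. Proofs for this section are in Appendix B.

**Theorem 4.** *In every symmetric Nash equilibrium, $G$ is a $\theta$-equilibrium with $\theta=1-1/k$, and $\Pi(G)=\frac1k\int p\cdot q\,d\nu$. As $k\to\infty$, the $\theta$-equilibria converge uniformly on $S$ to the competitive equilibrium.*

There is thus exactly one candidate, given by Theorem 1. Even with one security, the candidate can fail to be a Nash equilibrium (Back and Baruch, 2013). The following condition suffices in every dimension.

**Proposition 1.** *Let $G$ be a $\theta$-equilibrium that has a Lipschitz gradient on $P$ and is $C^2$ on $\operatorname{int}P\setminus K$. If $DG$ is convex on $P$, then no $H\in\mathcal G$ earns more than $(1-\theta)\Pi(G)$ against rivals who together submit $\theta G$.*

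For $\theta=1-1/k$, the conclusion is that $G/k$ is a symmetric Nash equilibrium. For $\theta=1$, it is that no entrant of any size makes a profit.

For example, take $G=(|p|-a)_+^2$ with $B_a\subset\operatorname{int}P$. This is a quadratic market with a proportional fee, and $DG=(|p|^2-a^2)_+$ is convex. Let $\mu$ have any bounded density not concentrated on $B_a$, and let $\nu$ be the image under $\nabla G$ of $\mu_\theta$ restricted to $P\setminus B_a$. Then (b) holds and Proposition 1 applies.

### 5.2 An impossibility result on deterring entry

With two outcomes, the competitive schedule deters entrants of every size (Glosten, 1994). An entrant can only pull the closing price toward the prior, which lowers its own payment $DH(p_s)$. With more outcomes, an entrant can push the price sideways into a region where it is paid more.

**Theorem 5.** *For every $n\ge3$, there are $\mu,\nu$ with bounded densities such that every $G\in\mathcal G$ with $\Pi(G)\ge0$ admits an entrant with strictly positive profit.*

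Hence "small entrant" cannot be replaced by "any entrant" in Definition 2 without losing existence.

## 6 Discussion and open directions

We have characterized the liquidity that competing LPs supply on any number of outcomes (§ 3), bounded its cost (§ 4), and related it to competition among large LPs (§ 5). Since $J_\theta$ is convex, the equilibrium can be sought by convex optimization given estimates of $\mu$ and $\nu$.

Our model has one round of trade, inelastic uninformed orders, and risk-neutral informed traders. With price-sensitive uninformed traders, convexity constraints may bind again, and we do not know whether the equilibrium remains unique. We also leave open asymmetric Nash equilibria, and repeated trade in which LPs cannot revise their cost functions between orders.

## A Proofs from Section 3

Throughout, $\Delta$ is the diameter of $P$.

### A.1 Technical lemmas

**Lemma 1.** *Let $K\subseteq P$ be closed and convex with $0\in\operatorname{int}K$, and put $t_v=1/\|v\|_K$. Then $\mu_\theta(\partial K)=\mu_\theta(\partial P)=0$. If $f$ is Lipschitz on $P$, or continuous and convex, then*

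$$\int_{P\setminus K}D_\theta f\,d\mu_\theta=\int_{P\setminus K}\big(f(v)-t_v^{-\alpha}f(t_vv)\big)\,d\mu(v).$$

*Proof.* Each ray meets each boundary once. The function $t\mapsto f(tv)$ is absolutely continuous, and

$$\alpha t^{-\alpha-1}D_\theta f(tv)=\tfrac d{dt}\big(t^{-\alpha}f(tv)\big)$$

for almost every $t$. Integrate over $(t_v,1]$, the set on which $tv\notin K$. ∎

We also use the following observation. A function $G\in\mathcal G$ is differentiable in the radial direction at $\mu_\theta$-almost every $p$. At such $p$, every $q\in\partial G(p)$ satisfies $\theta\,p\cdot q-G(p)=D_\theta G(p)$.

**Lemma 2.** *If $K\subseteq P$ is closed and convex, $0\in K$, and $\mu_\theta(P\setminus K)<\infty$, then $0\in\operatorname{int}K$.*

*Proof.* Since $\int_0^1t^{-\alpha-1}dt=\infty$, $\mu$-almost every $v$ lies in the convex cone generated by $K$. If this cone were not $\mathbb R^d$, it would lie in a half-space through $0$. As $\mu$ has mean zero, it would then be concentrated on the bounding hyperplane, contrary to assumption. So the cone is $\mathbb R^d$, and $0\in\operatorname{int}K$. ∎

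For $G\in\mathcal G$ and a point $q$ at which $C$ is differentiable, put

$$\Gamma_q(x)=G(x)-G(p(q))-q\cdot(x-p(q))\ge0,\qquad x\in P.$$

The first part of the next lemma is the standard sliding-paraboloid estimate; see, for example, Savin (2007).

**Lemma 3.** *(i) As $a\downarrow0$, the inequality $\Gamma_q(x)\ge\frac a2|x-p(q)|^2$ holds for all $x\in P$, except for a set of $q\in B_R$ of Lebesgue measure $O(a)$.*

*(ii) Fix a unit vector $e$ and $c>0$. As $r\downarrow0$, the set of $q\in B_R$ for which*

$$C(q\pm re)-C(q)\mp r\,e\cdot p(q)\ge cr\quad\text{for both signs}$$

*has Lebesgue measure $o(r)$.*

*Proof.* (i) Let $E$ be the closed set of $q$ for which some $x_0\in P$ satisfies

$$G(x)\ge G(x_0)+q\cdot(x-x_0)+\tfrac a2|x-x_0|^2\quad\text{for all }x\in P.$$

Such an $x_0$ lies in $\partial C(q)$, so it suffices to bound $|B_R\setminus E|$.

For $y\in B_R$, choose $x(y)$ maximizing $y\cdot x-G(x)+\frac a2|x|^2$ over $P$. Expanding the square shows that $U(y)=y+a\,x(y)$ belongs to $E$. Comparing the maximizers for $y$ and $y'$ gives $(x(y)-x(y'))\cdot(y-y')\ge0$. Hence $|U(y)-U(y')|\ge|y-y'|$, and $U(B_R)$ has outer measure at least $|B_R|$. As $U(B_R)\subseteq E\cap B_{R+a\Delta}$, we obtain

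$$|B_R\setminus E|\le|B_{R+a\Delta}|-|B_R|=O(a).$$

(ii) Fix a line parallel to $e$, and let $g(t)$ be the right derivative of $C$ along it. The function $g$ is nondecreasing with oscillation at most $\Delta$. A point of the set in question corresponds to a continuity point $t$ of $g$ with

$$g(t+r)-g(t)\ge c\quad\text{and}\quad g(t)-g(t-r)\ge c.$$

Since $\int(g(t+r)-g(t))\,dt\le r\Delta$, these points have total length at most $r\Delta/c$.

Moreover, on each fixed line there are no such points in $B_R$ once $r$ is small. Otherwise, take $r_j\to0$ and corresponding points $t_j\to t$. Along a subsequence, either $t_j>t$, or $t_j<t$, or $t_j=t$. In the first case, the right limit of $g$ at $t$ forces $g(t_j+r_j)-g(t_j)\to0$. In the second, the left limit forces $g(t_j)-g(t_j-r_j)\to0$. In the third, continuity at $t$ forces both. Each case is a contradiction.

Fubini's theorem and dominated convergence over the lines finish the proof. ∎

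The following lemma is the main step. It says that convex entrants are as effective as arbitrary ones.

**Lemma 4.** *Suppose $G\in\mathcal G$ satisfies (E1). Let $f$ be smooth on $\mathbb R^d$ and vanish on a neighborhood of $K=\{G=0\}$. Then, as $\varepsilon\downarrow0$,*

$$\Pi_\theta(G)+\varepsilon\Big(\int D_\theta f\,d\rho-\int f\,d\mu\Big)\le o(\varepsilon).$$

*Proof.* Let $L>0$ bound $f$, its gradient, and its Hessian on $2P$. Fix $\kappa\in(0,1)$, and put $\delta=\kappa\varepsilon$ and $p'=(1+\delta)p$. Take $\varepsilon$ small enough that $\varepsilon L\le\frac12$ and $G+\varepsilon f\ge0$ on $P$. Constants in $O(\cdot)$ do not depend on $\kappa$, or on the parameter $\eta$ below.

*Step 1: a derivative-free form of (E1).* We claim that every convex $(R+1)$-Lipschitz function $H\ge0$ on $\mathbb R^d$ with $H(0)=0$ satisfies

$$\int\Big(\theta\,\frac{H(p')-H(p)}\delta-H(p)\Big)d\nu\le\int H\,d\mu+O(\delta).\tag{2}$$

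For smooth $H$, apply (E1) to $H((1+\delta)\,\cdot)$. This function differs from $H$ by $O(\delta)$ on $P$. By convexity, its radial derivative at $p$ satisfies

$$(1+\delta)\,p\cdot\nabla H(p')\ge p\cdot\nabla H(p')\ge\frac{H(p')-H(p)}{\delta}\ge0,$$

which gives (2). For general $H$, mollify $(H-(R+1)s)_+$ at radius $s$. The result lies in $\mathcal S$, has the same Lipschitz bound, and converges uniformly to $H$ as $s\to0$.

*Step 2: the test function.* For a probability measure $\lambda$ on $P$, let $b(\lambda)$ be its mean. Define

$$H(x)=\min_\lambda\Big\{\int(G+\varepsilon f)\,d\lambda+(R+1)\,|x-b(\lambda)|\Big\}.$$

This function is convex, nonnegative, and $(R+1)$-Lipschitz. It is at most $G+\varepsilon f$ on $P$, so $H(0)=0$.

For almost every $q\in B_R$, put $\ell(x)=q\cdot x-C(q)=G(p)+q\cdot(x-p)$, and define

$$u(q)=\ell(p')+\varepsilon f(p')-H(p').$$

Since $H(p)\le G(p)+\varepsilon f(p)$,

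$$\frac{H(p')-H(p)}{\delta}\ge q\cdot p+\varepsilon\,p\cdot\nabla f(p)-\frac{u(q)}\delta-O(\varepsilon\delta).$$

Substituting into (2) gives

$$\Pi_\theta(G)+\varepsilon\Big(\int D_\theta f\,d\rho-\int f\,d\mu\Big)\le O(\kappa\varepsilon)+\frac1{\kappa\varepsilon}\int u_+\,d\nu .$$

As $\kappa$ is arbitrary, it remains to show that $\int u_+\,d\nu=o(\varepsilon^2)$ for each fixed $\kappa$.

*Step 3: small orders.* Choose $a_0,m>0$ such that $f=0$ within distance $2a_0$ of $K$, and $G\ge m$ at points of $P$ whose distance from $K$ is at least $a_0$. Suppose $|q|\le m/(2\Delta)$. Then $\ell\le\min\{G,m/2\}$ on $P$.

For small $\varepsilon$, it follows that $\ell\le G+\varepsilon f$ on $P$, and therefore $\ell\le H$ everywhere. Also $G(p)=\ell(p)\le m/2$, so $p$ is within $a_0$ of $K$ and $f(p')=0$. Hence $u(q)\le0$. The density of $\nu$ is bounded on the remaining orders, so it suffices to prove $\int_{B_R}u_+\,dq=o(\varepsilon^2)$.

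*Step 4: the remaining orders.* Let $\lambda$ attain the minimum defining $H(p')$. Write $b=b(\lambda)$ and $V=\int|x-b|^2d\lambda$. Then

$$u=-\int\Gamma_q\,d\lambda+q\cdot(p'-b)-(R+1)|p'-b|+\varepsilon\Big(f(p')-\int f\,d\lambda\Big).$$

Taylor's theorem gives $f(p')-\int f\,d\lambda\le L|p'-b|+LV/2$. Therefore

$$u+\int\Gamma_q\,d\lambda+\tfrac12|p'-b|\le\tfrac12\varepsilon LV.\tag{3}$$

In particular, $u\le O(\varepsilon)$. If $q$ satisfies the inequality in Lemma 3(i) with $a=\varepsilon L$, then $\int\Gamma_q\,d\lambda\ge\frac12\varepsilon LV$, and (3) gives $u\le0$. Thus

$$|\{u>0\}|=O(\varepsilon).\tag{4}$$

Now fix $\eta>0$ and suppose $u(q)\ge\eta\varepsilon$. By (3),

$$V\ge2\eta/L,\qquad\int\Gamma_q\,d\lambda=O(\varepsilon),\qquad|b-p|=O(\varepsilon).$$

Some coordinate vector $e$ has $\int(e\cdot(x-b))^2d\lambda\ge2\eta/(Ld)$. The variable $e\cdot(x-b)$ has mean zero and absolute value at most $\Delta$. Its positive and negative parts therefore each have mean at least $2c$, where $c=\eta/(2Ld\Delta)$. For $r>0$ and either sign,

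$$\begin{aligned}C(q\pm re)-C(q)\mp r\,e\cdot p&=\max_{x\in P}\big(\pm r\,e\cdot(x-p)-\Gamma_q(x)\big)\\&\ge r\int\big(\pm e\cdot(x-p)\big)_+d\lambda-\int\Gamma_q\,d\lambda\\&\ge r\,(2c-O(\varepsilon))-O(\varepsilon).\end{aligned}$$

The first inequality uses that the maximum is nonnegative, as one sees by taking $x=p$.

Take $r=\Lambda\varepsilon$ with $\Lambda$ large in terms of $\eta$. For small $\varepsilon$, the last expression is at least $cr$. Lemma 3(ii), applied to each coordinate vector, gives $|\{u\ge\eta\varepsilon\}|=o(\varepsilon)$. Together with (4),

$$\int_{B_R}u_+\,dq\le\eta\varepsilon\cdot O(\varepsilon)+O(\varepsilon)\cdot o(\varepsilon).$$

Since $\eta$ is arbitrary, this is $o(\varepsilon^2)$. ∎

### A.2 Proof of Theorem 1

*A minimizer exists.* For any continuous $g\ge0$ on $P$ with $g(0)=0$, convex or not, put

$$\tilde g(p)=\max_{q\in B_R}\,(q\cdot p-g^*(q)).$$

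Then $\tilde g\in\mathcal G$ is $R$-Lipschitz, $\tilde g\le g$, and $\tilde g^*=g^*$ on $B_R$. Hence $J_\theta(\tilde g)\le J_\theta(g)$. As $J_\theta(0)<\infty$, the Arzelà–Ascoli theorem and Fatou's lemma give a minimizer. The same inequality shows that every minimizer over $\mathcal G$ also minimizes over all such $g$.

*(c) implies (b).* Let $\psi$ be continuous, vanish near $0$, and satisfy $G+\varepsilon\psi\ge0$ for small $\varepsilon>0$. For almost every $q$, stability of the maximizer gives

$$(G+\varepsilon\psi)^*(q)=C(q)-\varepsilon\psi(p(q))+o(\varepsilon),$$

and the difference quotients are bounded by $\|\psi\|_\infty$. Minimality therefore implies $\int\psi\,d\rho\le\int\psi\,d\mu_\theta$.

Taking $\psi\ge0$ shows that $\rho\le\mu_\theta$ on $P\setminus\{0\}$. Taking $\psi$ of either sign with compact support in $P\setminus K$ shows that $\rho=\mu_\theta$ there. By Lemma 2, $0\in\operatorname{int}K$, and then $\rho(\partial K)\le\mu_\theta(\partial K)=0$. Finally, $p(q)\in\operatorname{int}K$ forces $q=0$, so $\rho(K)=0$.

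*(b) implies (c), and uniqueness.* Under (b), $J_\theta(G)=\int(C(q)+G(p))\,d\nu=\int q\cdot p\,d\nu$. For any $\hat G\in\mathcal G$ with conjugate $\hat C$,

$$J_\theta(\hat G)-J_\theta(G)=\int\big(\hat C(q)+\hat G(p)-q\cdot p\big)\,d\nu+\int_K\hat G\,d\mu_\theta .$$

Both terms are nonnegative, which proves (c).

If $\hat G$ is also a minimizer, both terms vanish. Then $G$ and $\hat G$ share a subgradient at $\mu_\theta$-almost every point outside $K$, and both vanish $\mu_\theta$-almost everywhere on $K$. For $\mu$-almost every $v$, the functions $G(tv)$ and $\hat G(tv)$ thus have the same derivative for almost every $t$. They agree at $t=0$, and hence for all $t\in[0,1]$.

By continuity, $G=\hat G$ on $S$. It follows that $\hat C(q)=q\cdot p-\hat G(p)=C(q)$ for $\nu$-almost every $q$, and so on $\operatorname{supp}\nu$.

*(b) implies (a).* For $H\in\mathcal S$, Lemma 1 and $H\ge0$ give (E1). Since $G$ vanishes on $K$, Lemma 1 also gives $\int D_\theta G\,d\rho=\int G\,d\mu$. By the observation after that lemma, this says $\Pi_\theta(G)=0$.

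*(a) implies (b).* Lemma 4 with $f=0$ gives $\Pi_\theta(G)\le0$, so $\Pi_\theta(G)=0$ by (E2). Applying the lemma to $\pm f$ gives $\int D_\theta f\,d\rho=\int f\,d\mu$ for every smooth $f$ vanishing near $K$.

Given $\psi\in C_c^\infty(\mathbb R^d\setminus K)$, take

$$f(p)=\int_0^1\psi(tp)\,\alpha t^{-\alpha-1}dt .$$

This function is smooth. It vanishes near $K$ because $K$ is convex and contains $0$. Differentiating $f(sp)=s^\alpha\int_0^s\psi(tp)\,\alpha t^{-\alpha-1}dt$ at $s=1$ shows that $D_\theta f=\psi$. Hence $\int\psi\,d\rho=\int\psi\,d\mu_\theta$, so $\rho=\mu_\theta$ on $P\setminus K$. Lemma 2 gives $0\in\operatorname{int}K$.

By Lemma 1, the orders with $p\notin K$ contribute exactly $\int G\,d\mu$ to the first integral in (E2). Therefore

$$0=\Pi_\theta(G)=\theta\int_{\{p\in K\}}p\cdot q\,d\nu.$$

On this set, $p\cdot q=C(q)\ge h_K(q)>0$ for $q\ne0$. Thus $\rho(K)=0$. ∎

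## B Proofs from Section 5

### B.1 Proof of Theorem 4

Fix $H\in\mathcal S$ and $0<s<1/k$. Let one LP deviate to $(1/k-s)G+sH$, so that the market runs on $(1-s)G+sH$. An order $q$ closes at a price $p_s$, where

$$q=(1-s)q'+s\nabla H(p_s),\qquad q'\in\partial G(p_s).$$

Giving $q'/k$ to each rival is an optimal split. It pays the deviator $(1/k-s)\,C(q')+s\,DH(p_s)$. By convexity of $C$,

$$C(q')\ge C(q)+\frac s{1-s}\,p\cdot\big(q-\nabla H(p_s)\big).$$

The deviator's gain over $\Pi(G)/k$ is nonpositive. Dividing it by $s$ and letting $s\to0$ gives

$$\int\Big(-C(q)+\tfrac1k\,p\cdot(q-\nabla H(p))+DH(p)\Big)d\nu-\int(H-G)\,d\mu\le0 .$$

With $C(q)=p\cdot q-G(p)$ and $\theta=1-1/k$, this reads

$$\int D_\theta H\,d\rho-\int H\,d\mu\le\Pi_\theta(G).$$

Taking $H=0$ gives (E2), and scaling $H$ up gives (E1). By Theorem 1, $\Pi_\theta(G)=0$, so $\Pi(G)=(1-\theta)\int p\cdot q\,d\nu$.

For convergence, replace each $\theta$-equilibrium $G$ by the $R$-Lipschitz function $\tilde G$ of § A.2. This is also a $\theta$-equilibrium, and it agrees with $G$ on $S$. Every sequence with $\theta\to1$ has a uniformly convergent subsequence. Along it, the price maps converge almost everywhere, so (E1) and (E2) pass to the limit. The limit is a competitive equilibrium, which is unique on $S$. ∎

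### B.2 Proof of Proposition 1

Let $A=(\theta G+H)^*$, $w=A-C$, and $W=w\circ\nabla G$. The function $W$ is Lipschitz. It vanishes on $K$, because $\nabla G=0$ there and $w(0)=0$.

For $\nu$-almost every $q$, the function $w$ is differentiable at $q$, the price $p$ lies in $\operatorname{int}P\setminus K$, and $q=\nabla G(p)$. After the deviation, this order closes at $\hat p=\nabla A(q)=p+\nabla w(q)$. The rivals together fill $\theta q'$ for some $q'\in\partial G(\hat p)$ and receive $\theta C(q')$.

The vector $q'-\nabla G(\hat p)$ is an outward normal to $P$ at $\hat p$, possibly zero, so $C(q')\ge DG(\hat p)$. Since $DG$ is convex with gradient $\nabla^2G(p)\,p$ at $p$,

$$C(q')\ge DG(p)+\nabla^2G(p)\,p\cdot\nabla w(q)=C(q)+p\cdot\nabla W(p).$$

The deviator's payment $A(q)-\theta C(q')$ is thus at most $(1-\theta)C(q)-D_\theta W(p)$.

For an informed trader,

$$\theta G(v)+H(v)=A^*(v)\ge v\cdot\nabla G(v)-A(\nabla G(v))=G(v)-W(v).$$

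The deviator's loss is therefore at least $(1-\theta)G(v)-W(v)$. In total, its profit is at most

$$(1-\theta)\Pi(G)-\int D_\theta W\,d\rho+\int W\,d\mu .$$

The last two terms cancel by Lemma 1. ∎

### B.3 Proof of Theorem 5

Write prices as $(x,y,z)$ with $z\in\mathbb R^{d-2}$. Rescale the coordinates so that $(4,0,0)\in\operatorname{int}P$ and $|y|\le\frac12$ on $P$. Let $\omega$ be smooth and positive, with $\omega(x)=x^{-2}$ for $x\ge1$. Put

$$F=\Lambda(x^2-1)+\omega(x)(y^2+|z|^2),\qquad G=F_+.$$

For large $\Lambda$, the function $F$ is strongly convex on $P$. Then $G\in\mathcal G$, and $K=\{G=0\}$ is a neighborhood of $0$ contained in $\{|x|\le1\}$.

Let $H\in\mathcal S$ be the mollification at radius $1/10$ of $\max\{0,\ x+y-2,\ 2x-5\}$. It vanishes on $P\cap\{x\le1.3\}$. The function $\beta(x)=\partial_yH(x,0,0)$ is not identically zero and has compact support in $(1,4)$. Define

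$$c(\mu)=-\int\nabla^2H(p)\,p\cdot\big(\nabla^2F(p)\big)^{-1}\nabla H(p)\,d\mu_1(p),$$

where $\mu_1$ is the dilation of $\mu$ with $\theta=1$. The integrand is continuous and vanishes near $0$, so $c$ is weakly continuous in $\mu$.

First let $\mu$ have a unit atom at $(4,0,0)$, balanced by an atom on the negative $x$-axis in the interior of $K$. On the segment $1\le x\le4$ of the axis, $\mu_1$ has density $4x^{-2}$ and $\nabla^2F=\operatorname{diag}(2\Lambda,2x^{-2},\dots,2x^{-2})$. Thus

$$c(\mu)=-\int_1^4 2x\,\beta\beta'\,dx+O(1/\Lambda)=\int_1^4\beta^2\,dx+O(1/\Lambda).$$

Fix $\Lambda$ large enough that this is positive. By continuity, we may replace $\mu$ by a mean-zero measure with a positive bounded density on $P$, keeping $c(\mu)>0$.

Let $\nu$ be the image under $\nabla F$ of $\mu_1$ restricted to $P\setminus K$. It has a bounded density, and $G$ satisfies condition (b). Here $S=P$, so $G$ is the only competitive equilibrium. Any other market with nonnegative profit violates (E1), and by (1) it admits a profitable entrant.

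It remains to show that $sH$ is profitable against $G$ itself. Consider an order $q=\nabla F(p)$ with $p\in\operatorname{int}P\setminus K$.

If $H(p)=0$, then $p_s=p$ and $\nabla H(p)=0$. If $H(p)>0$, then $F(p)$ is bounded below by a positive constant. By strong convexity, the maximizer over $P$ of $q\cdot\xi-F(\xi)-sH(\xi)$ lies within $O(s)$ of $p$, uniformly in $p$. For small $s$, the function $F$ is positive at this maximizer, so the maximizer is $p_s$. In both cases,

$$p_s=p-s\big(\nabla^2F(p)\big)^{-1}\nabla H(p)+o(s).$$

We have $\nabla(DH)(p)=\nabla^2H(p)\,p$, and Lemma 1 gives $\int DH\,d\rho=\int H\,d\mu$. By dominated convergence, the profit (1) equals $s^2c(\mu)+o(s^2)$. This is positive for small $s$. ∎
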